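\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\e}{\varepsilon}
\newcommand{\Forb}{\mathrm{Forb}}
\newcommand{\dedit}{\delta_{\mathrm{edit}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Perfect Stability from Flag Algebras by Reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the problem of maximising a linear combination of subgraph densities over a hereditary family of graphs. It is \emph{perfectly $B$-stable} if the edit distance from a large graph of the family to a blow-up of $B$ is bounded linearly by its deficit from the exact maximum. Pikhurko, Slia\v{c}an and Tyros found conditions on a flag algebra certificate that guarantee this property.

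We give a short proof of their theorem. On vertex-weighted graphs a certificate has no error term, and a single rescaling of the weights transfers the resulting inequality to finite graphs. We also reprove their two other criteria for perfect stability.
\end{abstract}

\section{Introduction}\label{se:intro}

Graphs in this paper are finite and simple, and all subgraphs are induced. Fix a family $\cF$ of graphs, and let $\cG=\Forb(\cF)$ consist of the graphs with no subgraph isomorphic to a member of $\cF$. These graphs are called \emph{admissible}. Fix also a positive integer $\kappa$ and an isomorphism-invariant real function $\gamma$ on admissible graphs of order $\kappa$. For $G\in\cG$ of order $n\ge\kappa$, put
\[
 \Lambda(G):=\sum_{X\subseteq V(G),\ |X|=\kappa}\gamma(G[X]),
 \qquad \lambda(G):=\Lambda(G)\Big/\binom n\kappa .
\]
Let $\lambda(n,\cG)$ be the maximum of $\lambda$ over admissible graphs of order $n$, where $\max\emptyset=-\infty$. By averaging, this does not increase with $n$, and we denote its limit by $\lambda(\cG)$. For instance, Tur\'an's problem arises when $\cF=\{K_t\}$ and $\Lambda$ counts edges, and the inducibility problem arises when $\cF=\emptyset$ and $\Lambda$ counts copies of a given graph.

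Let $B$ be a graph on $[m]:=\{1,\dots,m\}$. A \emph{blow-up} of $B$ has disjoint, possibly empty, parts $V_1,\dots,V_m$, with $x\in V_i$ joined to $y\in V_j$ exactly when $ij\in E(B)$. The family of these graphs is denoted by $B()$. For $G$ of order $n$, let $\dedit(G,B())$ be the least number of adjacency changes that turn $G$ into a blow-up of $B$, divided by $\binom n2$. The problem is \emph{perfectly $B$-stable} if, for some $C>0$, all admissible $G$ of order $n\ge C$ satisfy
\[
 \dedit(G,B())\le C\big(\lambda(n,\cG)-\lambda(G)\big).
\]
In particular, all large extremal graphs are then blow-ups of $B$. Two weaker notions are also in use. \emph{Robust} stability allows an extra term $C/n$ on the right. \emph{Classical} stability asks only that $\dedit(G,B())\to0$ whenever $n\to\infty$ and $\lambda(G)\to\lambda(\cG)$.

The main theorem of Pikhurko, Slia\v{c}an and Tyros~\cite[Theorem~7.1]{PST} deduces perfect stability from properties of a flag algebra certificate that a computer can check. Variants of it were applied to Ramsey multiplicity by Parczyk, Pokutta, Spiegel and Szab\'o~\cite{PPSS}, and to inducibility by Bodn\'ar and Pikhurko~\cite{BP} and by Bodn\'ar et al.~\cite{BGLLPS}. Liu, Pikhurko, Sharifzadeh and Staden~\cite{LPSS} obtained a related criterion for problems that admit symmetrisation.

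The proof in~\cite{PST} has three main stages. First, the certificate gives robust stability \cite[Theorem~4.1]{PST}. Next, robust stability gives two local conditions, strictness and flip-aversion \cite[proof of Theorem~5.13]{PST}. Finally, these conditions are used to repair a nearly extremal graph, with exceptional vertices and wrong pairs treated separately under a hierarchy of six constants \cite[Theorem~5.8]{PST}. Most of the work lies in the last two stages, whose combined effect is to remove the term $C/n$.

We replace these two stages by one observation (Theorem~\ref{th:reweight}). Let $H$ be a blow-up of $B$ nearest to a nearly extremal graph $G$, at distance $d$. Rescale the vertices of both graphs by factors $1+o(1)$ so that the parts of $H$ get exactly optimal weights. The certificate then shows that the weighted $H$ beats the weighted $G$ by $\Omega(d)$. Only an $O(d)$-fraction of the $\kappa$-tuples distinguish $H$ from $G$. So undoing the rescaling changes the \emph{difference} of the two values by just $o(d)$, however small $d$ is.

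The theorem is stated as Theorem~\ref{th:main}, once certificates have been defined. Sections~\ref{se:prelim}--\ref{se:main} prove it from first principles. One point of wording needs care. In~\cite{PST}, a strong homomorphism from a graph $\tau$ to $B$ is assumed to be unique ``up to automorphisms of $\tau$ and $B$''. The proof there uses uniqueness up to automorphisms of $B$, which holds in all applications there, and we state the hypothesis in this form. This is necessary: Section~\ref{se:concluding} shows that the theorem is false if one may also compose freely with automorphisms of $\tau$. In Section~\ref{se:other}, which the main proof does not use, we also obtain short proofs of \cite[Theorems~5.8 and~5.13]{PST}.

Several ingredients are borrowed. The colouring by adjacency to a copy of $\tau$ and the treatment of optimal part ratios in Section~\ref{se:main} are weighted forms of arguments in~\cite{PST}. Vertex weights go back to Motzkin and Straus~\cite{MS}. Blow-ups were used to remove the error term from flag algebra bounds on pentagons by Hatami et al.~\cite[Corollary~3.3]{HHKNR} and by Lidick\'y and Pfender~\cite{LP}. The closest predecessor of Theorem~\ref{th:reweight} that we know is due to Norin and Yepremyan~\cite[Section~2]{NY}. They introduced weighted stability for hypergraph Tur\'an problems and deduced its unweighted analogue, but under the additional assumption that the latter holds for graphs close to the extremal family. The rescaling step deals precisely with such graphs.

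\section{Notation and preliminaries}\label{se:prelim}

A graph is \emph{twin-free} if its vertices have pairwise distinct neighbourhoods. The following hypotheses of \cite[Theorem~7.1]{PST} are in force throughout.

\begin{assumption}\label{as:general}
Every member of $\cF$ is twin-free, and $B$ is a graph on $[m]$ with $B()\subseteq\cG$.
\end{assumption}

A twin-free subgraph of a blow-up has at most one vertex in each part. Hence $\cG$ is closed under blow-ups.

For a tuple $\V x=(x_1,\dots,x_k)$ of vertices of $G$, with repetitions allowed, let $G[\V x]$ be the graph on $[k]$ in which $ij$ is an edge when $x_ix_j\in E(G)$. It is a blow-up of $G$. Tuples listed together inside the brackets are concatenated. A \emph{strong homomorphism} from a graph $H$ on $[k]$ to $B$ is a tuple $f\in[m]^k$ with $B[f]=H$. One exists if and only if $H\in B()$.

A \emph{weighted graph} $(G,\mu)$ is an admissible graph with a probability distribution on its vertices. We write $\mu(\V x):=\prod_i\mu(x_i)$. When $\mu$ is understood, $G_k$ denotes the random admissible graph $G[x_1,\dots,x_k]$, where the $x_i$ are independent with distribution $\mu$. Put $\lambda(G,\mu):=\E\,\gamma(G_\kappa)$, a polynomial in $\mu$. By linearity of expectation,
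\begin{equation}\label{eq:sample}
 \lambda(G,\mu)=\E\,\lambda(G_k)\quad\text{for all }k\ge\kappa,
 \qquad\text{and hence}\qquad \lambda(G,\mu)\le\lambda(\cG).
\end{equation}
We reserve $\nu$ for the uniform distribution. If $G$ has order $n$, then $\kappa$ independent uniform vertices are distinct with probability $1-O(1/n)$, so
\begin{equation}\label{eq:uniform}
 \lambda(G)=\lambda(G,\nu)+O(1/n).
\end{equation}
In particular, for a probability vector $\V a$ on $[m]$, the number $\lambda(B,\V a)$ is the limit of $\lambda$ on growing blow-ups of $B$ whose part ratios tend to $\V a$. (It is written $\lambda(B(\V a))$ in~\cite{PST}.) Call $\V a$ \emph{optimal} if $\lambda(B,\V a)=\lambda(\cG)$.

Given a \emph{colouring} $\phi:V(G)\to[m]$, call an ordered pair $(x,y)$ \emph{wrong} if $G[x,y]\ne B[\phi(x),\phi(y)]$. The two entries of a wrong pair are necessarily distinct. Define
\[
 d(G,\mu):=\min_\phi\sum_{(x,y)\text{ wrong}}\mu(x)\mu(y)\ \in[0,1].
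\]
For $G$ of order $n$ we have $d(G,\nu)=(1-1/n)\,\dedit(G,B())$.

\section{Flag algebra certificates}\label{se:flags}

We recall what we need of Razborov's method~\cite{R}, with the normalisation of~\cite{PST}.

A \emph{type} is an admissible graph $\sigma$ on $[v]$, where $v\ge0$. A \emph{$\sigma$-flag} of order $k$ is an admissible graph on $[k]$ that induces $\sigma$ on $[v]$, taken up to isomorphisms that fix each element of $[v]$. A \emph{certificate} $\cC=(N,\cT,(Q^\sigma)_{\sigma\in\cT})$ consists of
\begin{itemize}
\item an integer $N\ge\kappa$;
\item a set $\cT$ of types $\sigma$ for each of which $\ell_\sigma:=(N-|V(\sigma)|)/2$ is a positive integer;
\item for each $\sigma\in\cT$, a positive semi-definite matrix $Q^\sigma$ indexed by the $\sigma$-flags of order $N-\ell_\sigma$.
\end{itemize}
For an admissible graph $H$ of order $N$, let
\[
 \alpha(H):=\sum_{\sigma\in\cT}\ \sum_{(\psi,X,Y):\,H[\psi]=\sigma}Q^\sigma\big(H[\psi,X],H[\psi,Y]\big),
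\]
where $(\psi,X,Y)$ splits $V(H)$ into a tuple $\psi$ of distinct vertices and two $\ell_\sigma$-sets $X$ and $Y$. The \emph{bound} of $\cC$ is $u:=\max_H(\alpha(H)+\lambda(H))$. The \emph{slack} of $H$ is $s(H):=u-\alpha(H)-\lambda(H)\ge0$, and $H$ is \emph{sharp} if $s(H)=0$.

Let $(G,\mu)$ be a weighted graph and let $\psi$ be any tuple with $G[\psi]=\sigma\in\cT$. We denote by $\V z_{\psi,\mu}$ the distribution of the flag $G[\psi,x_1,\dots,x_{\ell_\sigma}]$, written as a row vector, where the $x_i$ are independent with distribution $\mu$.

\begin{lemma}\label{lm:identity}
Every weighted graph $(G,\mu)$ satisfies
\begin{equation}\label{eq:identity}
 u-\lambda(G,\mu)=\E\,s(G_N)+\sum_{\sigma\in\cT}\frac{N!}{(\ell_\sigma!)^2}\sum_{\psi:\,G[\psi]=\sigma}\mu(\psi)\,\V z_{\psi,\mu}Q^\sigma\V z_{\psi,\mu}^T .
\end{equation}
All terms on the right are non-negative. In particular, $\lambda(\cG)\le u$.
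\end{lemma}

\begin{proof}
By~\eqref{eq:sample}, the left side equals $\E\,s(G_N)+\E\,\alpha(G_N)$. For each $\sigma$ there are $N!/(\ell_\sigma!)^2$ splittings of $[N]$. Fix one, and condition on the vertices of $G$ sampled at the positions of its tuple. If they form a tuple $\psi$ with $G[\psi]=\sigma$, then the two flags are independent with distribution $\V z_{\psi,\mu}$. This gives~\eqref{eq:identity}. The last assertion follows from~\eqref{eq:uniform}.
\end{proof}

\section{Perfect stability from weighted stability}\label{se:reweight}

Here is the new step of the proof.

\begin{theorem}[Reweighting]\label{th:reweight}
Suppose that
\begin{enumerate}
\item[\rm(W)] there is $K>0$ with $d(G,\mu)\le K(\lambda(\cG)-\lambda(G,\mu))$ for all weighted graphs $(G,\mu)$, and
\item[\rm(P)] all entries of every optimal vector are positive.
\end{enumerate}
Then the problem is perfectly $B$-stable.
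\end{theorem}

\begin{proof}
If not, there is a sequence of admissible graphs $G$, of orders $n\to\infty$, along which
\begin{equation}\label{eq:contra}
 d:=d(G,\nu)>0\qquad\text{and}\qquad\lambda(n,\cG)-\lambda(G)=o(d).
\end{equation}
Then $\lambda(G,\nu)\to\lambda(\cG)$ by~\eqref{eq:uniform}, so $d\to0$ by~(W). Take a colouring that attains $d(G,\nu)$. Let $V_1,\dots,V_m$ be its classes and let $H$ be the blow-up of $B$ with these parts. For $\V x\in V(G)^\kappa$, put
\[
 D(\V x):=\gamma(H[\V x])-\gamma(G[\V x]).
\]
This bounded function vanishes unless two entries of $\V x$ form one of the $dn^2$ wrong pairs. So its support has $O(dn^\kappa)$ tuples, and only $O(dn^{\kappa-1})$ of them have a repeated entry.

Pass to a subsequence on which $|V_i|/n\to b_i$ for all $i$. Since $\lambda(H,\nu)=\lambda(G,\nu)+O(d)\to\lambda(\cG)$, the vector $\V b$ is optimal, and so it is positive by~(P). For large $n$, define
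\[
 \mu(x):=b_i/|V_i|\qquad\text{for }x\in V_i .
\]
Then $\lambda(H,\mu)=\lambda(B,\V b)=\lambda(\cG)$ exactly. Also $\mu(x)=(1+o(1))/n$ uniformly in $x$, and hence $d(G,\mu)=(1+o(1))d$. Now compare
\[
 \lambda(H)-\lambda(G)=\sum_{\V x\text{ injective}}\frac{D(\V x)}{n(n-1)\cdots(n-\kappa+1)}
 \quad\text{with}\quad
 \lambda(H,\mu)-\lambda(G,\mu)=\sum_{\V x}\mu(\V x)D(\V x).
\]
Every coefficient in either sum is $(1+o(1))n^{-\kappa}$. By our bounds on the support of $D$, the two sums differ by $o(d)$. As $H$ is admissible, (W) gives
\[
 \lambda(n,\cG)-\lambda(G)\ge\lambda(H)-\lambda(G)=\lambda(\cG)-\lambda(G,\mu)+o(d)\ge d/K+o(d),
\]
contrary to~\eqref{eq:contra}.
\end{proof}

\section{Perfect stability from flag algebra proofs}\label{se:main}

We can now state and prove \cite[Theorem~7.1]{PST}. The last sentence of the statement corresponds to \cite[Lemma~6.2]{PST}.

\begin{theorem}[Pikhurko, Slia\v{c}an and Tyros]\label{th:main}
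Let Assumption~\ref{as:general} and the following conditions hold.
\begin{enumerate}
\item A certificate $\cC=(N,\cT,(Q^\sigma)_{\sigma\in\cT})$ has bound $u\le\lambda(B,\V a)$, where $\V a$ is a probability vector with positive entries.
\item A graph $\tau$ on $[q]$, where $q\le N-2$, has these properties:
\begin{enumerate}
\item $\lambda(\Forb(\cF\cup\{\tau\}))<\lambda(\cG)$;
\item there is a strong homomorphism $f$ from $\tau$ to $B$, unique up to automorphisms of $B$;
\item distinct vertices of $B$ have distinct sets of neighbours in the image of $f$.
\end{enumerate}
\item All sharp graphs are blow-ups of $B$.
\end{enumerate}
Assume also one of the following:
\begin{enumerate}
\item[\rm(i)] $\tau\in\cT$ and the kernel of $Q^\tau$ has dimension $1$;
\item[\rm(ii)] $\lambda(\Forb(\cF\cup\{B\}))<\lambda(\cG)$.
\end{enumerate}
Then the problem is perfectly $B$-stable. In case {\rm(i)}, $\V a$ is the only optimal vector.
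\end{theorem}

\begin{proof}
By Lemma~\ref{lm:identity} and~\eqref{eq:sample}, we have $\lambda(\cG)=u=\lambda(B,\V a)$. We check the two hypotheses of Theorem~\ref{th:reweight}.

\medskip\noindent\emph{Hypothesis} (W).
Let $(G,\mu)$ be a weighted graph. Put $\rho:=u-\lambda(G,\mu)$ and $t:=\Prob(G_q=\tau)$.

We begin with the supersaturation argument of~\cite{ES}. By 2(a), there are $\eta>0$ and $L\ge\kappa$ such that $\lambda\le u-\eta$ on all $\tau$-free admissible graphs of order $L$. Fix $M>0$ with $\gamma\le u-\eta+M$. The graph $G_L$ contains $\tau$ with probability at most $L^qt$, so~\eqref{eq:sample} gives
\begin{equation}\label{eq:supersat}
 \eta\le\rho+ML^qt .
\end{equation}

For each tuple $\psi$ with $G[\psi]=\tau$, define a colouring $\phi_\psi$ as follows. Give $x$ the colour $i$ if $G[\psi,x]=B[f,i]$. By 2(c) there is at most one such $i$; if there is none, colour $x$ arbitrarily. Suppose that $G[\psi,x,y]\in B()$. By 2(b), we can write $G[\psi,x,y]=B[f,i,j]$ for some $i,j$. Then $x$ and $y$ have colours $i$ and $j$, and $(x,y)$ is not wrong. In other words, every wrong pair of $\phi_\psi$ extends $\psi$ to a graph outside $B()$. Summing over $\psi$ with weights $\mu(\psi)$, we get
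\begin{equation}\label{eq:test}
 t\cdot d(G,\mu)\le\Prob\big(G_{q+2}\notin B()\big)\le\Prob\big(G_N\notin B()\big)\le\rho/c .
\end{equation}
Here $c>0$ is a lower bound on the non-zero slacks, and the last step uses Condition~3 and~\eqref{eq:identity}. Multiplying~\eqref{eq:supersat} by $d(G,\mu)\le1$ and applying~\eqref{eq:test}, we obtain $\eta\,d(G,\mu)\le(1+ML^q/c)\rho$. This is~(W).

\medskip\noindent\emph{Hypothesis} (P).
Let $\V b$ be an optimal vector.

Assume (i). By~\eqref{eq:supersat} applied to $(B,\V b)$, some tuple $\psi$ with $B[\psi]=\tau$ has positive $\V b$-weight. Its $\V a$-weight is positive too. All terms of~\eqref{eq:identity} vanish for $(B,\V a)$ and for $(B,\V b)$. So the probability vectors $\V z_{\psi,\V a}$ and $\V z_{\psi,\V b}$ lie in the kernel of $Q^\tau$, and are therefore equal. By 2(b) and 2(c), a vertex of $B$ is determined by its adjacencies to $\psi$. Hence the entries of these two vectors at the flag $B[\psi,i,\dots,i]$ are $a_i^{\ell_\tau}$ and $b_i^{\ell_\tau}$. Thus $\V b=\V a$, which is positive.

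Assume (ii), and suppose that $b_i=0$. Almost surely, a sample from $(B,\V b)$ is a blow-up of $B-i$. It does not contain $B$, since $B$ is twin-free by 2(c). So~\eqref{eq:sample} gives $\lambda(B,\V b)\le\lambda(\Forb(\cF\cup\{B\}))<\lambda(\cG)$, a contradiction.
\end{proof}

\section{Other sufficient conditions for perfect stability}\label{se:other}

Our proof bypassed two criteria from~\cite{PST} that do not involve certificates. As they are useful in their own right, we derive them as well. Both assume that an optimal vector exists, and so do we in this section. Hypothesis (P) is then the property called \emph{$\lambda$-minimality} of $B$ in~\cite{PST}.

The following random transversal argument appears in \cite[Section~2]{NY}.

\begin{lemma}\label{lm:transfer}
Let $(G,\mu)$ be a weighted graph, and let $G^{(n)}$ be blow-ups of $G$ of order $n\to\infty$ whose part ratios $\mu_n$ tend to $\mu$. Then $\lambda(G^{(n)})\to\lambda(G,\mu)$ and $\liminf\dedit(G^{(n)},B())\ge d(G,\mu)$.
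\end{lemma}

\begin{proof}
The first assertion follows from~\eqref{eq:uniform}. Take a colouring that attains $d(G^{(n)},\nu)$. Independently give each vertex of $G$ the colour of a uniformly random member of its part (or any colour if the part is empty). The expected $\mu_n$-weight of the wrong pairs is $d(G^{(n)},\nu)$. So $d(G,\mu_n)\le\dedit(G^{(n)},B())$, and $d(G,\cdot)$ is continuous.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.13]{PST}}]
Robust $B$-stability and {\rm(P)} imply perfect $B$-stability.
\end{theorem}

\begin{proof}
Apply robust stability to the graphs $G^{(n)}$ of Lemma~\ref{lm:transfer} and let $n\to\infty$. This gives (W), so Theorem~\ref{th:reweight} applies.
\end{proof}

The other criterion needs more definitions. Let $\V a$ be a positive probability vector and let $\V y\in[0,1]^m$. Sample $i_1,\dots,i_k$ independently from $\V a$. Let $B_k(\V a,\V y)$ be $B[i_1,\dots,i_k]$ with a new vertex that is joined to each $j\in[k]$ independently with probability $y_{i_j}$. Call $\V y$ \emph{admissible} if $B_k(\V a,\V y)\in\cG$ almost surely for all $k$, and put $R_{\V a}(\V y):=\E\,\gamma(B_{\kappa-1}(\V a,\V y))$. Let $\V v_1,\dots,\V v_m$ be the rows of the adjacency matrix of $B$.

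The graph $B$ is \emph{$\lambda$-strict} if (P) holds and, for each optimal $\V a$, the maximisers of $R_{\V a}$ among admissible vectors are exactly $\V v_1,\dots,\V v_m$. The maximum then equals $\sum_ia_iR_{\V a}(\V v_i)=\lambda(\cG)$.

Let $H\oplus xy$ be $H$ with the adjacency of $xy$ changed. The graph $B$ is \emph{$\lambda$-flip-averse} if there is $\delta>0$ such that $\Lambda(H)-\Lambda(H\oplus xy)\ge\delta n^{\kappa-2}$ whenever $H\in B()$ has order $n\ge1/\delta$, $\lambda(H)\ge\lambda(\cG)-\delta$ and $H\oplus xy\in\cG$. (The definition in~\cite{PST} implies this one: it asks for the inequality whenever $H\oplus xy$ has no forbidden subgraph of order at most $m+2$.)

\begin{theorem}[{\cite[Theorem~5.8]{PST}}]
If $B$ is $\lambda$-strict and $\lambda$-flip-averse, then classical $B$-stability implies perfect $B$-stability.
\end{theorem}

We use strictness and flip-aversion much as in~\cite{PST}. Exceptional vertices are avoided by maximising a penalised functional, a device known in analysis as the selection principle~\cite{CL}.

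\begin{proof}
By Theorem~\ref{th:reweight}, it suffices to prove (W). If it fails, then for a sequence $\e\to0$ there are weighted graphs with
\begin{equation}\label{eq:penalty}
 \lambda(G,\mu)+\e\,d(G,\mu)>\lambda(\cG).
\end{equation}
For each $G$, choose $\mu$ to maximise the left side, and delete the vertices of weight zero. By~\eqref{eq:sample}, we have $d:=d(G,\mu)>0$ and $\lambda(G,\mu)\to\lambda(\cG)$. Classical stability and Lemma~\ref{lm:transfer} give $d\to0$. Take a colouring that attains $d$, and define $V_i$, $H$ and $D$ as in the proof of Theorem~\ref{th:reweight}. Passing to a subsequence, assume that $\mu(V_i)\to a_i$ for all $i$, and that the set $P\subseteq[m]^2$ of colours of wrong pairs is constant. The vector $\V a$ is optimal, hence positive. Let $w(x):=\mu\{z:(x,z)\text{ is wrong}\}$.

\begin{claim}\label{cl:degree}
We have $\max_xw(x)\to0$.
\end{claim}

\begin{proof}[Proof of Claim]
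Otherwise, pass to a subsequence with vertices $x$ for which $w(x)$ is bounded away from $0$ and the $\mu$-proportion of $V_i$ adjacent to $x$ tends to some $y_i$ for each $i$. As $d\to0$, the graph $G[x_1,\dots,x_k,x]$ with independent $\mu$-random $x_j$ converges in distribution to $B_k(\V a,\V y)$. So $\V y$ is admissible, and $\lambda_x:=\E\,\gamma(G[x_1,\dots,x_{\kappa-1},x])\to R_{\V a}(\V y)$.

For fixed $G$ and small $h>0$, replace $\mu$ by $(1+h)\mu-h\mathbf 1_x$. This changes $\lambda(G,\mu)$ by $\kappa h(\lambda(G,\mu)-\lambda_x)+O(h^2)$, and $d(G,\mu)$ by at most $2h$. The choice of $\mu$ therefore gives $\lambda_x\ge\lambda(G,\mu)-2\e/\kappa$. Hence $R_{\V a}(\V y)\ge\lambda(\cG)$, and by strictness $\V y=\V v_i$ for some $i$. Giving $x$ the colour $i$ would make $w(x)=o(1)$, contradicting the minimality of the colouring.
\end{proof}

Let $(x,y)$ be a wrong pair with colours $(i,j)\in P$, and extend it by independent $\mu$-random vertices to a tuple $\V x$ of fixed length $k$. By Claim~\ref{cl:degree}, with probability $1-o(1)$ no other two positions carry a wrong pair. So, uniformly in $(x,y)$, the pair $(H[\V x],G[\V x])$ converges in distribution to $(J_k,J_k\oplus12)$, where $J_k:=B[i,j,i_3,\dots,i_k]$ and $i_3,\dots,i_k$ are sampled independently from $\V a$.

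As $\V a$ is positive and $k$ is arbitrary, flipping one pair with colours $(i,j)$ in any blow-up of $B$ gives an admissible graph. Apply flip-aversion to growing blow-ups whose part ratios tend to $\V a$. It shows that $\kappa\ge2$ and $\E(\gamma(J_\kappa)-\gamma(J_\kappa\oplus12))\ge\delta$.

Finally, take a $\mu$-random $\kappa$-tuple. For any two positions, the event that they carry a wrong pair has probability $d$, and the conditional mean of $D$ on this event is at least $\delta-o(1)$. Two such events occur together with probability $o(d)$, and $D=0$ if none occurs. Thus
\[
 \lambda(\cG)-\lambda(G,\mu)\ge\lambda(H,\mu)-\lambda(G,\mu)=\E\,D\ge\binom\kappa2\delta d-o(d),
\]
which contradicts~\eqref{eq:penalty}.
\end{proof}

\section{Concluding remarks}\label{se:concluding}

We finish by justifying our wording of Condition 2(b). The proof of \cite[Theorem~4.1]{PST} compares every labelled copy of $\tau$ with one fixed $f$, as ours does, and so uses uniqueness up to automorphisms of $B$. If uniqueness is required only up to composition with automorphisms of both $\tau$ and $B$, then even classical stability can fail, under either (i) or (ii).

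Let $A$ be $K_4$ with a leaf attached to each vertex. Obtain $A^+$ from $A$ by joining two leaves, and $A^-$ by deleting a leaf. Let $B\in\{A^+,A^-\}$ and $\cG:=A()\cup B()$. Every graph is a blow-up of one of its twin-free subgraphs, so $\cG=\Forb(\cF)$, where $\cF$ consists of the twin-free graphs outside $\cG$. Take $\tau=K_4$ and $N=\kappa=6$. Then 2(c) and the weakened 2(b) hold.

A $6$-vertex blow-up of $A$ either omits a leaf, or omits two clique vertices, whose leaves are then isolated and can be merged. So it is a blow-up of $A^-$, and hence of $B$. Thus Condition~3 holds for every certificate.

Our certificates use $\tau$ and the type $0$ with no vertices. The entries of $\V z_{\psi,\mu}$ sum to $1$, so any sum of squares of affine functions of this vector is given by a positive semi-definite matrix. Once the matrices are chosen, we set $\gamma:=-\alpha$. Then $u=0$, all slacks vanish, and $-\lambda(G,\mu)$ is the sum of the quadratic terms in~\eqref{eq:identity}.

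Let $\V a$ give weight $2/9$ to each clique vertex and split the remaining $1/9$ equally among the other vertices of $B$. In both examples, $Q^0$ includes the square $(\Prob(G_3=K_3)-64/243)^2$, which vanishes at $(B,\V a)$. A $K_4$-free admissible graph has $\Prob(G_3=K_3)\le2/9<64/243$, so 2(a) holds. The other squares will also vanish at $(B,\V a)$, which gives Condition~1.

\medskip\noindent\emph{An example with} (i).
Let $B=A^+$ and add nothing more to $Q^0$. The vector $\V z_{\psi,\V a}$ is the same for all orderings $\psi$ of the clique, and is the same in $A$ as in $A^+$. Let $Q^\tau$ be the orthogonal projection whose kernel is spanned by this vector. Then (i) holds and $\lambda(B,\V a)=\lambda(A,\V a)=0$.

\medskip\noindent\emph{An example with} (ii).
Let $B=A^-$, so that $\cG=A()$. Let $Q^\tau$ represent $\sum_F(z_F-2/9)^2$, where $F$ runs over the four flags whose extra vertex has degree $3$. Add to $Q^0$ the square $(r-r_0)^2$, where $r:=\Prob(12,13\in E(G_3))$ and $r_0$ is its value at $(B,\V a)$. Then $\lambda(A,\mu)=0$ if and only if all clique weights are $2/9$ and the leaf weights $w_i$, whose sum is then $1/9$, satisfy $\sum_iw_i^2=1/243$. By the Cauchy--Schwarz inequality, at least three of these $w_i$ are positive, so the support of $\mu$ contains $B$. By compactness, (ii) holds. However, the leaf weights $(1/18,1/54,1/54,1/54)$ also give $\lambda(A,\mu)=0$.

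\medskip
In both examples, some positive weighting $\mu$ of $A$ attains $\lambda(\cG)=0$. The graph $A$ is twin-free and is not a subgraph of $B$, so $d(A,\mu)>0$. By Lemma~\ref{lm:transfer}, neither problem is classically $B$-stable.

\end{document}
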